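\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\D}{\mathbf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The optimal class of lower order terms]{Fundamental solutions to Kolmogorov-Fokker-Planck equations: the optimal class of lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition on the size of the lower order terms for well-posedness, at small coupling, of kinetic equations with rough local or non-local diffusion. It is a testing condition on kinetic cylinders and does not depend on the diffusion coefficients. For the model equation with an attractive potential, it is already forced by the $L^2$ boundedness of the fundamental solution. We also characterize when the sharp transfer of regularity persists, and show that this is a strictly stronger requirement.
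\end{abstract}

\maketitle

\section{Introduction}

Let $Y=\partial_t+v\cdot\nabla_x$ on $(0,T)\times\R^{2d}$ and take the operator
\begin{equation}\label{local}
Y-\div_vA\nabla_v-\div_v\mathbf a+\mathbf b\cdot\nabla_v+\mathbf c
\end{equation}
with complex measurable coefficients, the matrix $A$ being bounded and elliptic. How singular may $W=|\mathbf a|^2+|\mathbf b|^2+|\mathbf c|$ be if a fundamental solution is to exist? The question also arises for rough diffusions of order $2\beta$, $0<\beta<1$. As in \cite{AIN2,A}, a fundamental solution is a uniformly bounded family of operators $\Gamma(t,s)$ on $L^2(\R^{2d})$ that represents the weak solutions.

Unbounded coefficients in \eqref{local} were considered in \cite{AR}. The most general result for rough diffusions is due to Auscher \cite{A}. He allows $W$ to be, up to a bounded term, small in a scale invariant space $L^r_tL^{p,\infty}_xL^{q,\infty}_v$. More generally, he allows small perturbations whose form is bounded on
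\begin{equation}\label{Aspace}
L^\infty_tL^2_{x,v}\cap L^2_{t,x}\dot H^\beta_v\cap L^2_{t,v}\dot H^\gamma_x,\qquad \gamma=\tfrac{\beta}{2\beta+1}.
\end{equation}
Parabolic predecessors include \cite{AE} and, for Kato class potentials, \cite{SV}. For $A=I$, Jabir, Kinzebulatov and Yue \cite{JKY} treat drifts in kinetic Morrey classes of exponent $q>1$, in other solution spaces. When $q\le2$, their result and ours are not comparable. All these conditions are sufficient ones. For elliptic operators, necessary and sufficient conditions are known \cite{KS,MV}.

In this work we find such a condition for kinetic equations. Let $K_\theta$, $\theta\in\{0,1\}$, be the kernel of $(Y+(-\Delta_v)^\beta+\theta(-\Delta_x)^\gamma)^{-1}$. By analogy with Kerman and Sawyer \cite{KS}, set
\begin{equation}\label{test}
[W]_\theta=\sup_Q\frac1{W(Q)}\iint_{Q\times Q}K_\theta(z,\zeta)W(z)W(\zeta)\,dz\,d\zeta,
\end{equation}
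where $Q$ runs over the kinetic cylinders and $W(Q)=\int_QW$. We prove the following for all $d\ge1$ and $0<\beta\le1$.
\begin{itemize}
\item If $[W]_0$ is small, the Cauchy problem is well-posed and there is a unique fundamental solution. If $[W]_1$ is small, the solutions lie in \eqref{Aspace} (Theorem~\ref{suff}).
\item For each rough diffusion, $[W]_0<\infty$ is necessary for uniform energy estimates at small coupling, and $[W]_1<\infty$ is necessary for estimates in \eqref{Aspace} (Theorem~\ref{main}).
\item If the minimal positive fundamental solution of $Y+(-\Delta_v)^\beta-W$ is merely bounded by $M$ on $L^2$, then $[W]_0\le C\log(2M)$ (Theorem~\ref{log}).
\item There is $W$ with $[W]_0<\infty=[W]_1$ (Theorem~\ref{gap}).
\end{itemize}
The condition covers the Morrey classes of every exponent $p>1$ for $W$. An example is $t^{-2/3}|v|^{-2\beta/3}$, whose form is not bounded on \eqref{Aspace}.

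The kernels $K_\theta$ are one-sided, and they are not quasi-metric even after symmetrization, so the testing theorems of \cite{KS,KV} do not apply. We combine a maximum principle with the good-$\lambda$ method of big pieces, see \cite[Chapter~2]{T}. The perturbation step factorizes $W$ in the manner of Kato \cite{Ka}. For Theorem~\ref{log} we pass to a Riccati equation, as in \cite{HMV,Z}, and control its solution by a continuity argument.

Our conditions concern size only and ignore cancellations. We do not obtain sharp coupling constants or pointwise kernel bounds. Nor do we treat $\beta>1$, which the abstract part of \cite{A} allows.

\section{Functional spaces and class of operators}

\subsection{Geometry}
Fix $d\ge1$, $0<\beta\le1$, $\theta\in\{0,1\}$ and put $n=(2\beta+2)d$. For $z=(t,x,v)$ and $\zeta=(s,x',v')$, let
\[
\zeta\circ z=(s+t,x'+x+tv',v'+v),\qquad |z|=\max(|t|^{\frac1{2\beta}},|x|^{\frac1{2\beta+1}},|v|).
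\]
The cylinders are the sets $Q_r(z)=\{\zeta:|z^{-1}\circ\zeta|<r\}$. We write $Q_r=Q_r(0)$ and $bQ_r(z)=Q_{br}(z)$. With Lebesgue measure, they define a space of homogeneous type \cite{CW}. The dilations are $\delta_rz=(r^{2\beta}t,r^{2\beta+1}x,rv)$.

A weight is a measurable function $W:\R^{1+2d}\to[0,\infty)$, and weights on a strip are extended by zero. We set $[W]_\theta=\infty$ if $W\notin L^1_{\rm loc}$, and
\[
\|f\|_W^2=\int|f|^2W,\qquad G(W)=\sup_{z,r}r^{-n}W(Q_r(z)).
\]
The quantities $[W]_\theta$ and $G(W)$ are unchanged by $W\mapsto r^{2\beta}W(\zeta\circ\delta_r\,\cdot)$. The words ``by invariance'' refer to these maps.

\subsection{Spaces}
Unmarked norms and brackets are those of $L^2$. Let $0<T<\infty$ and $\kappa\ge0$. With $D_v=(-\Delta_v)^{1/2}$ and $D_x=(-\Delta_x)^{1/2}$, put
\[
L_\theta=D_v^{2\beta}+\theta D_x^{2\gamma},\qquad \D=(L_\theta+\kappa^2)^{1/2},\qquad \D_0=(L_0+\kappa^2)^{1/2}.
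\]
On $(0,T)\times\R^{2d}$, the energy norm and the source space $\cZ$ are given by
\[
\|f\|_E=\sup_t\|f(t)\|+\|\D f\|,\qquad
\|S\|_\cZ=\inf_{S=\D F+S'}\big(\|F\|+\|S'\|_{L^1_tL^2_{x,v}}\big).
\]
For $\theta=1$, these are the solution and source norms of \cite{A}. Let $\cY$ be the space of $f\in L^2_{t,x}H^\beta_v$ with $Yf\in\cZ$, and let $\|f\|_\cY=\|f\|_E+\|Yf\|_\cZ$.

\subsection{Operators}\

\smallskip\noindent\textbf{(A) Diffusion.} The operator $\cA$ is given by $\la\cA f,g\ra=\iint a_{t,x}(f,g)\,dt\,dx$. The sesquilinear forms $a_{t,x}$ on $H^\beta_v$ are measurable in $(t,x)$ and satisfy
\[
|a_{t,x}(f,g)|\le\Lambda\|\D_0f\|\|\D_0g\|,\qquad \Re a_{t,x}(f,f)\ge\Lambda^{-1}\|\D_0f\|^2.
\]

\noindent\textbf{(P) Lower order terms.} We say that $\cP$ is \emph{dominated by $W$} if $\la\cP f,g\ra=\int_0^T\mathfrak p_t(f(t),g(t))\,dt$ for $f,g\in L^2_{t,x}H^\beta_v\cap L^2(W)$, where the integrand is measurable and the sesquilinear forms $\mathfrak p_t$ satisfy
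\[
|\mathfrak p_t(f,g)|\le\|f\|_{W(t)}\|\D_0g\|+\|\D_0f\|\|g\|_{W(t)}+\|f\|_{W(t)}\|g\|_{W(t)}.
\]

Hypotheses (H1) and (H2) of \cite{A} reduce to (A) on multiplying solutions by $e^{-ct}$. The lower order part of \eqref{local} is dominated by $|\mathbf a|^2+|\mathbf b|^2+|\mathbf c|$. A \emph{weak solution} of
\begin{equation}\label{CP}
(Y+\cA+\cP)f=S,\qquad f(0)=\psi,
\end{equation}
is a function $f\in L^2_{t,x}H^\beta_v\cap L^2(W)$ that satisfies \eqref{CP} when tested against $C_c^\infty([0,T)\times\R^{2d})$. The estimate of interest is
\begin{equation}\label{E}
\|f\|_E\le C(\|\psi\|+\|S\|_\cZ).
\end{equation}

\section{Review on the unperturbed equation}

The next result is due to Auscher, Imbert and Niebel \cite{AIN}. In this form it is contained in \cite[Theorems 3.1, 7.6, 7.7 and 10.3]{A}, applied to $\cA-\kappa^2/\Lambda$ with spectral parameter $\kappa/\sqrt\Lambda$.

\begin{prop}\label{known}
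Every $f\in\cY$ belongs to $C([0,T];L^2)$ and has $\D f\in L^2$. For $f,g\in\cY$ and $s<t$,
\begin{equation}\label{parts}
\la f(t),g(t)\ra-\la f(s),g(s)\ra=\int_s^t\la Yf,g\ra+\la f,Yg\ra.
\end{equation}
Under {\rm(A)}, with $\cP=0$ and $W=0$, problem \eqref{CP} has a unique weak solution for all $\psi\in L^2$ and $S\in\cZ$. It satisfies \eqref{E} with $C=C(d,\beta,\Lambda)$.
\end{prop}

The same holds with $\D^2$ in place of $\cA$: the Fourier transform in $(x,v)$ turns the equation into an ordinary differential equation along characteristics, and \eqref{E} follows from \eqref{parts}. The Duhamel kernel is $e^{-\kappa^2(t-s)}K(z,\zeta)$, where
\begin{gather*}
K(z,\zeta)=K_\theta(z,\zeta)=k(\zeta^{-1}\circ z),\qquad k(t,x,v)=\one_{t>0}\,p_t(x,v),\\
\hat p_t(\varphi,\xi)=\exp\Big(-\int_0^t|\xi+\tau\varphi|^{2\beta}d\tau-\theta t|\varphi|^{2\gamma}\Big).
\end{gather*}
For $\sigma\in L^2$, let $u_\sigma$ and $\tilde u_\sigma$ solve $(Y+\D^2)u_\sigma=(-Y+\D^2)\tilde u_\sigma=\sigma$ with $u_\sigma(0)=\tilde u_\sigma(T)=0$. By \eqref{parts},
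\begin{gather}
\tfrac12\|u_\sigma(t)\|^2+\int_0^t\|\D u_\sigma\|^2=\Re\int_0^t\la\sigma,u_\sigma\ra,\label{energy}\\
\la f,\sigma\ra=\la f(0),\tilde u_\sigma(0)\ra+\la(Y+\D^2)f,\tilde u_\sigma\ra,\qquad f\in\cY,\label{dual}
\end{gather}
and $\tilde u_\sigma$ satisfies the backward version of \eqref{energy}.

Let $B,B'$ be independent stable processes with symbols $|\xi|^{2\beta}$ and $|\varphi|^{2\gamma}$. The Markov process
\[
Z_\tau=z\circ\Big(-\tau,\ \theta B'_\tau-\int_0^\tau B_{\tau'}\,d\tau',\ B_\tau\Big)
\]
has generator $-Y-L_\theta$, and $K\sigma(z)=\E_z\int_0^\infty\sigma(Z_\tau)\,d\tau$. In particular, $p_t$ is a probability density with finite moments of order less than $2\gamma$. Finally, the reflection $(t,x,v)\mapsto(-t,x,-v)$ maps cylinders to cylinders and exchanges $K$ and $K^*$.

\section{The testing condition}

Let $N_\theta(W)$ be the norm of $h\mapsto K_\theta(hW)$ on $L^2(W)$. It is monotone in $W$ and, by Fatou's lemma, lower semicontinuous under a.e.\ convergence. Constants in this section depend on $d$, $\beta$ and the indicated parameters.

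\begin{thm}[Testing on cylinders]\label{testing}
For every weight $W$,
\[
[W]_\theta\le N_\theta(W)\le C[W]_\theta,\qquad G(W)\le C[W]_\theta.
\]
Moreover, let $b\ge1$. If $G(W)\le1$ and $\la K(W\one_Q),W\one_Q\ra\le W(bQ)$ for all cylinders $Q$, then $N_\theta(W)\le C_b$.
\end{thm}

We need two lemmas. Take $0\le\chi\in C_c^\infty(0,\infty)$ with $\sum_{j\in\mathbb Z}\chi(2^{-2\beta j}t)=1$ for $t>0$, and put $K^j(z,\zeta)=\chi(2^{-2\beta j}(t-s))K(z,\zeta)$. Let $\eta=\gamma/2$, $p=n/\eta$ and
\[
\cM h(z)=\sup_{r>0}\Big(r^{-n}\int_{Q_r(z)}h^pW\Big)^{1/p}.
\]

\begin{lem}[Kernel estimates]\label{kernel}
Let $G(W)\le1$ and $h\ge0$. Then
\begin{align}
K^j(hW\one_{Q_r(z)^c})(z)&\le C(1+2^{-j}r)^{-\eta}\cM h(z),&& r\ge0,\label{far}\\
|K^j(hW)(z)-K^j(hW)(z')|&\le C(2^{-j}r)^\eta\cM h(z),&& z'\in Q_r(z),\ r\le2^j,\label{osc}\\
\|K(W\one_{Q_b})\|_{L^s(Q_b)}^s&\le C_{b,s}W(Q_b),&&1\le s<\infty.\label{near}
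\end{align}
\end{lem}

\begin{proof}
Write $X=(x,v)$ and $\la X\ra=1+|X|$, and let $\square_m=m+[0,1)^{2d}$ for $m\in\mathbb Z^{2d}$. Let $\mathcal F$ be the space of smooth functions all of whose derivatives lie in $L^1(\la X\ra^\gamma dX)$.

Since $\hat p_1\le e^{-c|(\varphi,\xi)|^{2\beta}}$, all derivatives of $p_1$ are bounded. The Gagliardo-Nirenberg inequality gives $\|\partial^\alpha p_1\|_{L^1(\square_m)}\le C_{\alpha,\delta}\|p_1\|_{L^1(\square_m)}^{1-\delta}$ for every $\delta\in(0,1)$. As $p_1$ has a moment of order $3\gamma/2$, H\"older's inequality with $\delta$ small shows that $p_1\in\mathcal F$. By scaling, $p_\tau$ is bounded in $\mathcal F$ for $\tau$ in a compact interval $I\subset(0,\infty)$ containing $\operatorname{supp}\chi$.

The multipliers $|\varphi|^{2\gamma}$ and $|\xi+\tau\varphi|^{2\beta}$ act on $\mathcal F$, uniformly for bounded $\tau$. Indeed, each is a differential operator or an integral of second differences against a measure with a finite moment of order $\gamma$ at infinity. Hence $p_\tau$, $\nabla p_\tau$, $L_\theta p_\tau$ and their $\tau$-derivatives are bounded in $\mathcal F$. By Sobolev's inequality in $X$ and then in $\tau$,
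\[
\sum_m\la m\ra^\gamma\alpha_m<\infty,\qquad \alpha_m=\sup_{I\times\square_m}\big(p_\tau+|\nabla p_\tau|+|L_\theta p_\tau|\big).
\]

By invariance, take $j=0$ and $z=0$. The set $B_m=\{\zeta:\zeta^{-1}\in I\times\square_m\}$ lies in $Q_C((0,-m))\subset Q_{C'\la m\ra}$. Thus $W(B_m)\le C$ and, by H\"older's inequality,
\[
\int_{B_m}hW\le C\la m\ra^{n/p}\cM h(0)=C\la m\ra^{\gamma-\eta}\cM h(0).
\]
Multiply by $\alpha_m$ and sum over $C'\la m\ra\ge r$ to get \eqref{far}.

The fields $Y,\nabla_x,\nabla_v$ are left invariant, and $Yk=-L_\theta k$ for $t>0$. So the same sum, centred at any point of $Q_1$, bounds these derivatives of $K^0(hW)$ on $Q_1$ by $C\cM h(0)$. Here we use that only cylinders of radius at least $1$ occur. Integrating along the segments from $0$ to $(t,0,0)$ and on to $z'=(t,x,v)$ gives \eqref{osc}.

Let $\sigma=W\one_{Q_b}$. Then $\|K^j\sigma\|_\infty\le C$ by \eqref{far}, and $\|K^j\sigma\|_1\le C2^{2\beta j}W(Q_b)$. Only $j\le C_b$ contribute on $Q_b$. Summing the $L^s$ norms gives \eqref{near}.
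\end{proof}

\begin{lem}[Maximum principle]\label{max}
If $\sigma\ge0$ and $K\sigma\le\ell$ on $\{\sigma>0\}$, then $K\sigma\le2\ell$ everywhere. The same holds for $K^*$.
\end{lem}

\begin{proof}
By monotone convergence, assume that $\sigma$ is bounded with compact support, so that $K\sigma<\infty$. The Markov property gives Kac's moment formula, whence
\[
(K\sigma)^2\le\E_z\Big(\int_0^\infty\sigma(Z_\tau)\,d\tau\Big)^2=2K(\sigma K\sigma)\le2\ell K\sigma.
\]
For $K^*$, use the reflection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{testing}]
\emph{Step 1 (growth).} Let $0\le\sigma\le W\one_{Q_1}$ be bounded. At time $2$, half of the mass of $K\sigma$ lies in a fixed ball. By \eqref{energy} on $(-1,2)$ with $\kappa=0$,
\[
\Big(\int\sigma\Big)^2\le C\|K\sigma(2)\|^2\le C\la K\sigma,\sigma\ra\le C[W]_\theta W(Q_1).
\]
Hence $G(W)\le C[W]_\theta$ by invariance. For locally integrable $W$, the choice $h=\one_Q$ gives $[W]_\theta\le N_\theta(W)$. Applied to $\min(W,m)$, these two bounds show that $N_\theta(W)<\infty$ forces local integrability. By homogeneity, it remains to prove the last assertion.

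\emph{Step 2 (a priori finiteness).} Let $q=3p$. Take a bounded $h\ge0$ such that $\sigma=hW$ is bounded with compact support, and put $u=K\sigma$. This function is bounded and lower semicontinuous. For large $|z|$, the bound $K^j\le C2^{-jn}$ and \eqref{far} give
\[
u(z)\le C_h\sum_j\min\big(2^{-jn},(2^j/|z|)^\eta\big)\le C_h|z|^{-\eta/2}.
\]
As $q\eta/2>n$, we have $u\in L^q(W)$.

\emph{Step 3 (good-$\lambda$ inequality).} Choose $b'\ge b$ so that $Q_r(z)\subset b'Q$ whenever $Q$ has radius $r$ and $z\in Q$. By the Whitney lemma \cite{CW}, the open set $\Omega=\{u>\lambda\}$ is a union of cylinders $Q^i$ such that the $b'Q^i$ lie in $\Omega$ and have bounded overlap, while $C_bQ^i\not\subset\Omega$.

Let $Q^i$ have radius $r$ and let $z\in Q^i$. Pick $z'\in Q_{Cr}(z)\setminus\Omega$. Use \eqref{osc} when $2^j\ge Cr$ and \eqref{far} otherwise. This gives
\begin{equation}\label{loc}
u(z)\le\lambda+C_1\cM h(z)+K(\sigma\one_{b'Q^i})(z).
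\end{equation}
For $\ell>0$, let $E_i=\{z\in Q^i:K^*(W\one_{Q^i})(z)\le\ell\}$. By hypothesis, $W(Q^i\setminus E_i)\le W(b'Q^i)/\ell$. By Lemma~\ref{max}, $K^*(W\one_{E_i})\le2\ell$ everywhere, so
\[
\int_{E_i}K(\sigma\one_{b'Q^i})W\le2\ell\int_{b'Q^i}hW.
\]
Apply \eqref{loc} and Chebyshev's inequality on $E_i$, and sum over $i$:
\[
W(\{u>3\lambda,\ C_1\cM h\le\lambda\})\le\frac C\ell W(\Omega)+\frac{C\ell}\lambda\int_\Omega hW.
\]
Integrate against $q\lambda^{q-1}d\lambda$. With norms in $L^q(W)$,
\[
3^{-q}\|u\|_q^q\le C_1^q\|\cM h\|_q^q+C\ell^{-1}\|u\|_q^q+C\ell\|h\|_q\|u\|_q^{q-1}.
\]
Since $G(W)\le1$, the operator $\cM$ is bounded on $L^\infty(W)$ and, by Vitali's lemma, of weak type $(p,p)$. So it is bounded on $L^q(W)$. Taking $\ell$ large, we get $\|u\|_q\le C_b\|h\|_q$. This extends to all $h$ by monotone convergence.

The hypotheses are invariant under the reflection, so the same bound holds for $K^*$. Duality and interpolation give the bound on $L^2(W)$.
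\end{proof}

On a strip, $K+K^*$ is bounded on $L^2$, and it is nonnegative by \eqref{energy}. The quantity $\sup_{\|g\|=1}\|(K+K^*)^{1/2}g\|_W^2$ is the norm of $W^{1/2}(K+K^*)W^{1/2}$. Since $K\ge0$, it lies between $N_\theta(W)$ and $2N_\theta(W)$. Hence, for weights on a strip,
\begin{equation}\label{sum}
N_\theta\Big(\sum_mW_m\Big)\le2\sum_mN_\theta(W_m).
\end{equation}

\section{The Cauchy problem and the fundamental solution}

\begin{thm}[Existence and uniqueness]\label{suff}
There is $\eps_0=\eps_0(d,\beta,\Lambda)>0$ with the following property. Assume {\rm(A)} and let $\cP$ be dominated by $W$. Suppose that $(0,T)$ splits into $J$ intervals $I$ with $[W\one_I]_\theta\le\eps_0$.
\begin{enumerate}
\item[(i)] For $\psi\in L^2$ and $S\in\cZ$, problem \eqref{CP} has a unique weak solution $f$. It belongs to $C([0,T];L^2)$ and satisfies \eqref{E} with $C=C(d,\beta,\Lambda,J)$.
\item[(ii)] The operator $Y+\cA+\cP$ has a unique fundamental solution in the sense of \cite[Definition 8.2]{A}. It satisfies the Chapman-Kolmogorov relation and, for all $t$ and all $\tilde\psi\in L^2$,
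\begin{equation}\label{rep}
\la f(t),\tilde\psi\ra=\la\Gamma(t,0)\psi,\tilde\psi\ra+\int_0^t\la S(s),\Gamma(t,s)^*\tilde\psi\ra\,ds.
\end{equation}
\end{enumerate}
\end{thm}

The constants do not depend on $T$ or $\kappa$. We first enlarge the class of sources.

\begin{lem}\label{source}
Let $0<N=N_\theta(W)<\infty$. For $\psi\in L^2$, $S\in\cZ$ and $h\in L^2(W)$, the problem $(Y+\cA)f=S+hW$, $f(0)=\psi$, has a unique solution in $L^2_{t,x}H^\beta_v$. It belongs to $C([0,T];L^2)$ and
\[
\|f\|_*:=\|f\|_E+N^{-1/2}\|f\|_W\le C(d,\beta,\Lambda)\big(\|\psi\|+\|S\|_\cZ+N^{1/2}\|h\|_W\big).
\]
Identity \eqref{parts} holds for any two such solutions.
\end{lem}

\begin{proof}
Uniqueness is part of Proposition~\ref{known}. Suppose first that $W$ is bounded on $\{h\ne0\}$, so that $\sigma=hW\in L^2$. Since $|u_\sigma|\le K|\sigma|$ and $|\tilde u_\sigma|\le K^*|\sigma|$, the definition of $N$ and then \eqref{energy} give
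\[
\|u_\sigma\|_W,\ \|\tilde u_\sigma\|_W\le N\|h\|_W,\qquad \|u_\sigma\|_E+\|\tilde u_\sigma\|_E\le CN^{1/2}\|h\|_W.
\]
By \eqref{dual}, $|\la g,hW\ra|\le CN^{1/2}\|g\|_\cY\|h\|_W$ for all $g\in\cY$ and all such $h$. Testing with $g\one_{W\le m}$ yields $\|g\|_W\le CN^{1/2}\|g\|_\cY$.

Now put $f=u_\sigma+g$, where $(Y+\cA)g=S+(\D^2-\cA)u_\sigma$ and $g(0)=\psi$. By Proposition~\ref{known}, $\|g\|_\cY\le C(\|\psi\|+\|S\|_\cZ+\|\D u_\sigma\|)$, and the estimate follows. The functions $h$ considered are dense in $L^2(W)$. The equation, the estimate and \eqref{parts} pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suff}]
Solving successively on the intervals, we may assume $J=1$ and $W\ne0$. By Theorem~\ref{testing}, $N=N_\theta(W)\le C\eps_0$.

Let $f\in L^2_{t,x}H^\beta_v\cap L^2(W)$. By (P) and the Hahn-Banach theorem, $\cP f=\D_0F+hW$ with $\|F\|\le\|f\|_W$ and $\|h\|_W\le\|\D_0f\|+\|f\|_W$. By Lemma~\ref{source}, every weak solution therefore lies in the Banach space $\{f\in C([0,T];L^2):\|f\|_*<\infty\}$. On this space,
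\[
\|\D_0F\|_\cZ+N^{1/2}\|h\|_W\le(N^{1/2}+N)\|f\|_*.
\]
So the map that sends $f$ to the solution $g$ of $(Y+\cA)g=S-\cP f$, $g(0)=\psi$, is a contraction if $\eps_0$ is small. This proves (i). It holds for any initial time and, by reflection, for the adjoint backward problem.

Let $\Gamma(t,s)$ and $\widetilde\Gamma(s,t)$ be the forward and backward solution operators for $s\le t$, and let them be zero for $s>t$. They are uniformly bounded, and uniqueness gives the Chapman-Kolmogorov relation. Identity \eqref{parts}, for a forward and a backward solution, gives $\widetilde\Gamma(s,t)=\Gamma(t,s)^*$ and \eqref{rep}. In particular, $\la\Gamma(t,s)\psi,\tilde\psi\ra$ is separately continuous on $\{s\le t\}$, hence Borel. These are the properties required in \cite{A}. Formula \eqref{rep} for tensor product sources determines $\Gamma$ almost everywhere.
\end{proof}

\section{Necessity of the testing condition}

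\begin{thm}[Characterization]\label{main}
Fix $\theta$, any $\cA$ satisfying {\rm(A)}, and a weight $W$ on $(0,T)\times\R^{2d}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $[W]_\theta<\infty$.
\item[(ii)] $W$ is locally integrable and, for some $\eps>0$, the conclusions of Theorem~\ref{suff} hold with a common constant for all $\cP$ dominated by $\eps W$.
\item[(iii)] For some $\eps>0$, \eqref{E} holds with a common constant for all bounded complex potentials $\cP=\mathbf c$ with $|\mathbf c|\le\eps W$.
\end{enumerate}
If $\beta=1$, the potentials in {\rm(iii)} may be replaced by the bounded drifts $\mathbf b\cdot\nabla_v$ with $|\mathbf b|^2\le\eps W$, or by their adjoints. If $\theta=0$, these assertions are also equivalent to:
\begin{enumerate}
\item[(iv)] For some $\eps>0$, the fundamental solutions of $Y+(-\Delta_v)^\beta-\min(\eps W,m)$ are bounded on $L^2$, uniformly in $m,s,t$.
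\end{enumerate}
\end{thm}

The operators in (iv) increase with $m$ to the smallest positive solution of Duhamel's formula. Thus (iv) says that the minimal positive fundamental solution of $Y+(-\Delta_v)^\beta-\eps W$ exists. No energy estimate is assumed there.

\subsection{Necessity for the energy estimate}
Theorem~\ref{suff} shows that (i) implies (ii) and (iv). Clearly (ii) implies each version of (iii). We prove here that (iii) implies (i). We may take $\eps=1$. We may also assume that $W$ is bounded, as our bounds will not depend on $\|W\|_\infty$.

Let $\cP$ be one of the operators in (iii) and let $f,g\in\cY$. For complex $|\mu|\le1$, let $f_\mu$ solve $(Y+\cA+\mu\cP)f_\mu=(Y+\cA)f$ with $f_\mu(0)=f(0)$. As $\cP$ has bounded coefficients, $f_\mu$ is holomorphic in $\mu$. Its derivative $e$ at $0$ solves $(Y+\cA)e=-\cP f$ with $e(0)=0$, and Cauchy's estimate gives $\|e\|_E\le C\|f\|_\cY$. By \eqref{parts},
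\[
|\la\cP f,g\ra|=|\la e(T),g(T)\ra-\la e,Yg\ra+\la\cA e,g\ra|\le C\|f\|_\cY\|g\|_\cY.
\]
With $\mathbf c=W$ and $f=g$, we obtain
\begin{equation}\label{trace}
\|g\|_W\le C\|g\|_\cY,\qquad g\in\cY.
\end{equation}
In the case of drifts, take $h\in C_c^\infty$, $f=m^{-1}e^{imv_1}h$ and $\mathbf b=W^{1/2}e^{-imv_1}(\operatorname{sgn}g)\,e_1$. As $m\to\infty$, we have $\|f\|_\cY\to\|h\|$ and $\la\cP f,g\ra\to i\int W^{1/2}|g|h$. This again gives \eqref{trace}. For the adjoints, exchange $f$ and $g$.

Let $\sigma=W\one_Q$ and $\mathcal E=\|\tilde u_\sigma(0)\|^2+\|\D\tilde u_\sigma\|^2$. Solve $(Y+\D^2)g=\D^2\tilde u_\sigma$ with $g(0)=\tilde u_\sigma(0)$, so that $\|g\|_\cY^2\le C\mathcal E$. By \eqref{dual} and \eqref{trace}, $\mathcal E=\la g,\sigma\ra\le C\mathcal E^{1/2}W(Q)^{1/2}$. Hence
\[
e^{-\kappa^2T}\la K\sigma,\sigma\ra\le\la\tilde u_\sigma,\sigma\ra\le\mathcal E\le CW(Q),
\]
which is (i).\qed

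\subsection{Necessity for the fundamental solution}
The next result shows that (iv) implies (i), and so completes the proof of Theorem~\ref{main}.

\begin{thm}\label{log}
Let $W$ be a weight on $(0,T)\times\R^{2d}$. If the fundamental solutions of $Y+L_0-\min(W,m)$ have norm at most $M$ on $L^2$ for all $m,s,t$, then $N_0(W)\le C(d,\beta)\log(2M)$.
\end{thm}

\begin{proof}
Here $\theta=0$, and $X_\tau$ denotes the $(x,v)$ part of $Z_\tau$.

\emph{Step 1 (smoothing).} For bounded $W$, the fundamental solution is given for all real $s<t$ by the Feynman-Kac formula
\[
\Gamma_W(t,s)\psi(X)=\E_{(t,X)}\Big[\psi(X_{t-s})\exp\int_0^{t-s}W(Z_\tau)\,d\tau\Big].
\]
The bound $\sup_{s<t}\|\Gamma_W(t,s)\|\le M$ passes to smaller weights and to the translates $W(\zeta\circ\cdot)$. By Jensen's inequality, it passes to averages of translates. Since $N_0$ is lower semicontinuous, we may assume $W\in C_c^\infty(\R^{1+2d})$.

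\emph{Step 2 (Riccati equation).} For $0\le\lambda\le1$, put
\[
u(z)=\E_z\exp\Big(\lambda\int_0^\infty W(Z_\tau)\,d\tau\Big),\qquad\phi=\log u.
\]
Then $u\ge1$ is bounded, its derivatives in $(x,v)$ are bounded on each half-space $\{t\le t_1\}$, and $(Y+L_0)u=\lambda Wu$. Let $\Theta(a)=e^a-1-a\ge0$. A prime denotes evaluation at $(t,x,v')$. The function $\nu=(Y+L_0)\phi$ is given by
\[
\nu=\lambda W+|\nabla_v\phi|^2\quad(\beta=1),\qquad
\nu=\lambda W+c_{d,\beta}\int\frac{\Theta(\phi'-\phi)}{|v-v'|^{d+2\beta}}\,dv'\quad(\beta<1).
\]
Thus $\nu\ge\lambda W$. Also $\phi=K\nu$, because $\phi$ vanishes in the far past. Set
\[
\omega(\lambda)=\sup_{z,\,\tau>0}\E_z[\phi(Z_\tau)-\phi(Z_{2\tau})]=\sup_{z,\,\tau>0}\E_z\int_\tau^{2\tau}\nu(Z_{\tau'})\,d\tau'.
\]
The map $\lambda\mapsto\phi\in L^\infty$ is continuous, so $\omega$ is continuous, and $\omega(0)=0$. The kernel $K(0,\cdot)$ is continuous and positive at $(-3/2,0,0)$. So the $\nu$-measure of a fixed small cylinder around this point is at most $C\omega$. By invariance, $G(\nu)\le C\omega$.

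Fix $b$ with $Q_1(z)\subset Q_b$ for all $z\in Q_2$. Let $g=K(\nu\one_{Q_b})$ and $\phi^+=\sum_{j\ge0}K^j\nu\le\phi$. By \eqref{far} and \eqref{osc} with $h=1$, we have $|\phi^+(z)-\phi^+(0)|\le C\omega\log(2+|z|)$. Moreover,
\[
\phi-\phi^+-g=\sum_{j<0}K^j(\nu\one_{Q_b^c})-\sum_{j\ge0}K^j(\nu\one_{Q_b}).
\]
Both sums are at most $C\omega$ on $Q_2$, by \eqref{far} and $K^j\le C2^{-jn}$. Hence, subtracting a suitable constant from $\phi$, we obtain a function $y$ with
\begin{equation}\label{y}
g-C\omega\le y\le g\ \text{ on }Q_2,\qquad y\ge-C\omega\log(2+|z|)\ \text{ everywhere}.
\end{equation}

\emph{Step 3 (control of $\omega$).} We have $\int g(0,X)\,dX\le\nu(Q_b)\le C\omega$. By \eqref{y} and invariance, each time slice of $\phi$ has norm at most $C\omega$ in BMO of $\R^{2d}$, for the metric $\max(|x|^{1/(2\beta+1)},|v|)$. The John-Nirenberg inequality, applied on the balls of radius $2^j$, gives a number $\bar\phi$ and structural constants $c,m_0$ with
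\[
\int e^{c|\phi(-2,X)-\bar\phi|/\omega}\la X\ra^{-m_0}dX\le C.
\]
Start $Z$ at $0$. Then $X_2$ has a bounded density and $\E\la X_2\ra^\gamma<\infty$. By H\"older's inequality, $\E e^{c|\phi(Z_2)-\bar\phi|/\omega}\le C$ with a smaller $c$. By Jensen's inequality, $\E e^{c|\Xi|/\omega}\le C$ for $\Xi=\phi(Z_2)-\E\phi(Z_2)$. Since $\E\Xi=0$, we get
\[
\E e^{2\Xi}\le1+2\,\E[\Xi^2e^{2|\Xi|}]\le1+C\omega^2\qquad\text{if }\omega\le c/4.
\]

Let $H=\int_1^2W(Z_\tau)\,d\tau$ and $\psi=\la X\ra^{-2d}\in L^2$. As the density of $X_1$ is in $L^2$, the hypothesis gives $\E[\psi(X_2)e^H]\le CM$. Let $\lambda\le\gamma/(8d)$. By Jensen's inequality, the Markov property and H\"older's inequality,
\begin{align*}
\E[\phi(Z_1)-\phi(Z_2)]&\le\log\E u(Z_1)-\E\phi(Z_2)=\log\E e^{\Xi+\lambda H}\\
&\le\tfrac12\log\E e^{2\Xi}+\lambda\log\E[\psi(X_2)e^H]+\tfrac14\log\E\la X_2\ra^{8d\lambda}.
\end{align*}
The last term is at most $C\lambda$. By invariance,
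\[
\omega\le C\omega^2+C\lambda\log(2M)\qquad\text{whenever }\omega\le c/4.
\]
Let $\omega_1$ be a small structural constant, and let $\lambda_1=c_1\omega_1/\log(2M)$ with $c_1$ small. For $\lambda\le\lambda_1$, the inequality $\omega\le\omega_1$ implies $\omega\le\omega_1/2$. By continuity, $\omega(\lambda_1)\le\omega_1$.

From now on $\lambda=\lambda_1$. We take $\omega_1$ so small that $G(\nu)\le1$ and, by \eqref{y},
\[
g-1\le y\le g\text{ on }Q_2,\qquad y\ge-1\text{ on }Q_3,\qquad y\ge-\log(2+|z|).
\]

\emph{Step 4 (testing $\nu$).} Let $\Phi=y_+^2/2$. We claim that
\begin{equation}\label{super}
(Y+L_0)\Phi\ge\tfrac12y_+\nu-4\nu-Cy_+\qquad\text{on }Q_2.
\end{equation}
If $\beta=1$, the left side is $y_+\nu-\one_{y>0}|\nabla_vy|^2\ge y_+\nu-\nu$. If $\beta<1$, it equals
\[
y_+\nu-c_{d,\beta}\int\frac{R\,dv'}{|v-v'|^{d+2\beta}},\qquad R=\tfrac12(y'_+-y_+)^2+y_+y'_-.
\]
We use the elementary inequality $\Theta(a)\ge a^2/(2+a_-)$. The number $a=y'_+-y_+$ lies between $0$ and $y'-y$, and $a_-\le y_+$. So $a^2/2\le(1+y_+/2)\Theta(y'-y)$. If $y>0>y'$ and $a=y-y'$, then $y_+\min(y'_-,1)\le a\min(a,1)\le3\Theta(-a)$. Therefore
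\[
R\le(4+y_+/2)\Theta(y'-y)+y_+(y'_--1)_+.
\]
The first term contributes at most $(4+y_+/2)\nu$. On $Q_2$, the second vanishes for $|v-v'|\le1$, and it contributes at most $Cy_+$. This proves \eqref{super}.

Test \eqref{super} with $0\le\vartheta\in C_c^\infty(Q_2)$ equal to $1$ on $Q_1$. The function $(-Y+L_0)\vartheta$ is bounded and integrable, and it is nonpositive outside $Q_2$. With \eqref{near}, we obtain
\[
\la K(\nu\one_{Q_1}),\nu\one_{Q_1}\ra\le\int_{Q_1}(y_++1)\nu\le C\nu(Q_2)+C\int_{Q_2}(g+g^2)\le C\nu(Q_b).
\]
By invariance, the corresponding bound holds on every cylinder. The last assertion of Theorem~\ref{testing} gives $\lambda_1N_0(W)\le N_0(\nu)\le C$.
\end{proof}

\section{Loss of the transfer of regularity}

By Theorem~\ref{main}, the next result shows that a theory which includes the $L^2_{t,v}\dot H^\gamma_x$ estimate cannot reach the optimal class.

\begin{thm}\label{gap}
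For all $d\ge1$ and $0<\beta\le1$, there is a weight $W$ on $(0,1)\times\R^{2d}$ with $[W]_0<\infty$ and $[W]_1=\infty$.
\end{thm}

\begin{proof}
\emph{Step 1.} We construct smooth functions $f$ on the strip with $f(0)=0$, $0\le Yf\in C_c^\infty$ and $\|f(1)\|+\|D_v^\beta f\|\le C$, for which $\|D_x^\gamma f\|$ is arbitrarily large.

Let $U_t\psi=\psi(x-tv,v)$. Consider finite sums
\[
f(t)=\sum_i\one_{t>t_i}U_{t-t_i}\psi_i,\qquad\mathcal J(f)=\sum_i\|\psi_i\|^2,
\]
with distinct $t_i\in(0,1)$ and $0\le\psi_i\in C_c^\infty$. Let $\rho$ be the $1$-periodic extension of $\one_{(0,1/2)}$, mollified at a small scale $a$, and put $|\rho|_s^2=\sum_l|2\pi l|^{2s}|\hat\rho(l)|^2$. Then $\delta=2\int_0^1\rho(1-\rho)\sim a$ and $|\rho|_\gamma\ge c$. By interpolation, $|\rho|_\beta^2\le Ca^{-\beta}$.

Fix $\eps>0$. For $m$ large, let $\tau=\eps m^{-2\gamma}$ and $\rho_m=\rho(mx_1)$, and put
\[
e=\sum_i\one_{t_i<t\le t_i+\tau}U_{t-t_i}(\rho_m\psi_i).
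\]
The function $f-e$ has the same form as $f$ and the same value at $t=1$: the part $\rho_m\psi_i$ of each jump is delayed by $\tau$. As $m\to\infty$, we have $\mathcal J(f-e)\to(1-\delta)\mathcal J(f)$. With the unitary Fourier transform,
\[
\|D_v^\beta e\|^2=\sum_i\int_0^\tau\!\!\int|\xi-t\varphi|^{2\beta}|\widehat{\rho_m\psi_i}|^2,\qquad
\|D_x^\gamma e\|^2=\tau\sum_i\int|\varphi|^{2\gamma}|\widehat{\rho_m\psi_i}|^2.
\]
Expand $\rho$ in Fourier series. Since $\tau m\to\infty$ and $\tau^{2\beta+1}m^{2\beta}=\eps^{2\beta+1}$, these two quantities tend to
\[
\frac{\eps^{2\beta+1}}{2\beta+1}|\rho|_\beta^2\,\mathcal J(f)\qquad\text{and}\qquad\eps|\rho|_\gamma^2\,\mathcal J(f).
\]
The cross terms with $f$ tend to $0$, because the time support of $e$ shrinks. So passing from $f$ to $f-e$ increases $\|D_v^\beta f\|^2$ and $\|D_x^\gamma f\|^2$ by these amounts, up to arbitrarily small errors.

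Start from one fixed jump and repeat the operation $\lceil1/\delta\rceil$ times. Then
\[
\|D_v^\beta f\|^2\le C+C\eps^{2\beta+1}a^{-\beta-1},\qquad\|D_x^\gamma f\|^2\ge c\,\eps/a.
\]
With $\eps=a^{(\beta+1)/(2\beta+1)}$, the first bound is a constant and the second is $ca^{-\gamma}$. It remains to smooth the functions $\one_{t>t_i}$ and to take $a$ small.

\emph{Step 2.} Let $\kappa=0$, $\sigma=Yf$ and $u_\theta=K_\theta\sigma$. Then
\[
(Y+L_0)(f-u_\theta)=L_0f+\theta D_x^{2\gamma}u_\theta.
\]
Proposition~\ref{known} and \eqref{energy} give $\la K_0\sigma,\sigma\ra\le C$ and $\|D_x^\gamma f\|^2\le C+C\la K_1\sigma,\sigma\ra$.

The function $V=(K_0+K_0^*)\sigma$ is positive on $\{\sigma>0\}$. Put $W=\sigma/V$ there, and $W=0$ elsewhere. Since $(K_0+K_0^*)(VW)=V$, Schur's test gives $N_0(W)\le1$. On the other hand,
\[
\la K_1\sigma,\sigma\ra\le N_1(W)\|V\|_W^2=2N_1(W)\la K_0\sigma,\sigma\ra.
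\]
So there are weights $W_m$ with $N_0(W_m)\le1$ and $N_1(W_m)\ge4^m$. By \eqref{sum} and Theorem~\ref{testing}, the weight $\sum_m2^{-m}W_m$ has the required properties.
\end{proof}

\section{Examples}

Theorem~\ref{testing} shows that the Morrey condition below with $p=1$ is necessary. Every $p>1$ is sufficient, as in the Fefferman-Phong inequality \cite{F}. The majorant in the proof is that of Chiarenza and Frasca \cite{CF}; maximal functions are used in a related way in \cite{JKY}.

\begin{prop}[Morrey classes]
For $1<p<\infty$ and $\theta\in\{0,1\}$,
\[
[W]_\theta\le C_p\sup_{z,r}\,r^{2\beta}\Big(\frac1{|Q_r(z)|}\int_{Q_r(z)}W^p\Big)^{1/p}.
\]
\end{prop}

\begin{proof}
Normalize the supremum to $1$. Let $V=(\mathfrak MW^p)^{1/p}\ge W$, where $\mathfrak M$ is the Hardy-Littlewood maximal operator for cylinders. On $Q_1$ we have $V\le(\mathfrak M(W^p\one_{Q_C}))^{1/p}+C$. Kolmogorov's inequality gives $V(Q_1)\le C$, and so $G(V)\le C$ by invariance.

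Fix $1<s<p$. By \cite{CR}, $V^s$ is an $A_1$ weight, so $\|V\|_{L^s(Q_1)}\le CV(Q_1)$. With \eqref{near},
\[
\la K(V\one_{Q_1}),V\one_{Q_1}\ra\le\|K(V\one_{Q_1})\|_{L^{s'}(Q_1)}\|V\|_{L^s(Q_1)}\le CV(Q_1).
\]
By invariance and Theorem~\ref{testing}, $[W]_\theta\le N_\theta(V)\le C$.
\end{proof}

\subsection{Lorentz spaces}
Let $r,p,q\in(1,\infty]$ satisfy $\frac{2\beta}r+\frac{(2\beta+1)d}p+\frac dq=2\beta$. The norm of $L^{r,\infty}_tL^{p,\infty}_xL^{q,\infty}_v$ is invariant, and it controls the $L^s(Q_1)$ norm for $1<s<\min(r,p,q)$. Hence it controls $[W]_\theta$. The same holds with the $x$ and $v$ norms in the other order. Also,
\[
[W]_\theta\le\|K_\theta W\|_\infty\le\|W\|_{L^1_tL^\infty_{x,v}}.
\]
With \eqref{sum} and a partition of $(0,T)$, Theorem~\ref{suff} for $\theta=1$ thus covers Assumption (D) of \cite{A} and its non-local version. It also allows small norms in the weak space $L^{r,\infty}_t$, and norms of any size in $L^r_tL^{p,\infty}_xL^{q,\infty}_v$ when $r<\infty$. Hardy potentials above the sharp constant can be included in $\cA$.

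\subsection{A potential that is not form bounded}
The weight $W=t^{-2/3}|v|^{-2\beta/3}$ belongs to $L^{3/2,\infty}_tL^\infty_xL^{3d/(2\beta),\infty}_v$, so $[W]_1<\infty$. For small $t>0$, let $f(t)$ be a bump function normalized in $L^2$ and dilated to the kinetic scale $r(t)$, where $r(t)^{2\beta}=t\log^2t$. Then $f$ lies in \eqref{Aspace}, since $\int_0r(t)^{-2\beta}dt<\infty$. However,
\[
\int W|f|^2\sim\int_0\frac{dt}{t|\log t|^{2/3}}=\infty.
\]
Every intermediate space in \cite{A} contains \eqref{Aspace}. So no nonzero multiple of this potential is covered there, while small multiples are covered by Theorem~\ref{suff}.

\end{document}
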